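\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered, vlined, ruled]{algorithm2e}
\usepackage[in]{fullpage}

\def\ftest{{\em FTEST}}

\begin{document}

\title{An $O(m\log^* n)$-Time Algorithm for the Minimum-Ratio Spanning Tree Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study the minimum-ratio spanning tree problem. Each edge of a connected graph with $n$ vertices and $m$ edges has a cost and a positive benefit, and the goal is a spanning tree with the smallest ratio of total cost to total benefit. Cole's parametric search (J.~ACM, 1987) reduces the problem to $O(\log n)$ minimum spanning tree computations, which gives $O(m\log n)$ expected time. To our knowledge, faster algorithms were known only for special classes, such as planar graphs and very dense graphs. We break this bound for arbitrary graphs. For integer inputs on the word RAM, we give a Las Vegas algorithm whose expected time is $O(m\log^* n)$, and is $O(m)$ as soon as $m\geq n\log^{(i)}n$ for some fixed $i$. For real inputs, the same algorithm takes $O(m\log\log n)$ expected time.
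\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G$ be a connected simple undirected graph with $n$ vertices and $m$ edges. Each edge $e$ has a {\em cost} $a(e)$ and a {\em benefit} $b(e)>0$. For a set $T$ of edges, let $a(T)$ and $b(T)$ be the corresponding sums. The {\em minimum-ratio spanning tree problem} asks for a spanning tree $T$ of $G$ that minimizes $a(T)/b(T)$. If all benefits are equal, this is the minimum spanning tree (MST) problem, which can be solved in $O(m)$ expected time~\cite{KKT}.

Chandrasekaran~\cite{Chandrasekaran} gave a polynomial-time algorithm for the problem. It was one of the first applications of Megiddo's parametric search~\cite{Megiddo79,Megiddo83}, and the algorithm of~\cite{Megiddo79} takes $O(m\log^2 n\log\log n)$ time. With Cole's improvement~\cite{Cole}, $O(\log n)$ MST computations and $O(m\log n)$ additional time suffice, so the expected time is $O(m\log n)$. The logarithmic factor was later removed in two cases. Fern\'andez-Baca and Slutzki~\cite{FS} obtained $O(n)$ time for planar graphs and other families with small separators. Fern\'andez-Baca, Slutzki, and Eppstein~\cite{FSE} obtained $O(n^2)$ time, which is linear for dense graphs.

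To the best of our knowledge, whether general graphs admit an $o(m\log n)$-time algorithm has been open since Cole's work, even for polynomially bounded integer inputs. We show that they do. Let $\log^{(i)}$ be the $i$-fold iterated binary logarithm, and let $\beta(m,n)$ be the least $i\geq 1$ with $\log^{(i)}n\leq\max\{2,m/n\}$. When the costs and benefits are integers that fit in a machine word, we solve the problem in $O(m\beta(m,n))$ expected time on the word RAM. This is always $O(m\log^* n)$, and it is linear if $m\geq n\log^{(i)}n$ for some fixed $i$. The output is always correct, and the bound does not depend on the magnitudes of the numbers.

When the costs and benefits are arbitrary reals, the expected time is $O(m\log\log n)$ on the real RAM. Both bounds also hold for the Lagrangian relaxation of the budget-constrained MST problem.

\subsection{Related Work}

For integer inputs of absolute value at most $U$, binary search on the ratio uses $O(\log(nU))$ MST computations. Radzik~\cite{Radzik} analyzed Newton's method for general combinatorial ratio problems. If spanning trees are replaced by subsets of a prescribed size, the problem is solvable in linear time~\cite{EH}. Versions with several parameters, on planar and dense graphs, were treated in~\cite{FB}.

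Ravi and Goemans~\cite{RG} used parametric search to solve the Lagrangian relaxation of the budget-constrained MST problem in $O(m\log^2 n+n\log^3 n)$ time. Cole's technique reduces this to $O(m\log n)$ expected time. Chan~\cite{Chan} studied a bottleneck objective on parametric spanning trees. The search for a Lagrange multiplier is also the traditional approach to fixed-link shortest paths in Monge graphs, a problem for which Chi and Lian~\cite{CL} recently gave an $O(n\log n)$-time algorithm.

When the edge weights are linear functions of a parameter, the MST changes $O(mn^{1/3})$ times~\cite{Dey}, and it can change $\Omega(m\log n)$ times~\cite{Eppstein}. Hence listing all the trees cannot give our bounds.

\subsection{Our Approach}

Let $\lambda^*$ be the optimal ratio. A {\em feasibility test} decides whether a given $\lambda$ satisfies $\lambda\geq\lambda^*$, and it costs one MST computation.

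We start from the idea that Wang and Zhang~\cite{WZ}, following Frederickson~\cite{Frederickson}, used for the $k$-center problem in trees. One first spends a few expensive tests on narrowing a range around $\lambda^*$, until most small pieces of the input behave uniformly throughout the range. The pieces are then simplified, so that the many remaining tests take time sublinear in the input size. For spanning trees, simplifying means contracting and deleting edges.

Two obstacles arise in a general graph. First, every small subgraph may be a forest, so no edge can be deleted by looking at one piece. Second, halving the critical values of pieces of size $g$ takes $\Theta(\log g)$ tests to clear most pieces, and we can afford only a constant number.

Our pieces are {\em groups} of edges that share a vertex. For the first obstacle, we show that information from different pieces can be combined. If the edges at each vertex are totally ordered throughout the range, then propagating random labels along the edges deletes all but $O(n\log n)$ of them in expectation. For the second obstacle, we do not order a group completely but only split it into long ordered {\em chains}. Since two lines cross at most once, an argument in the style of Erd\H{o}s and Szekeres~\cite{ES} shows that each group has $O(1)$ values such that this is possible in any range avoiding them. Thus $O(1)$ tests suffice to delete most edges of a graph of polylogarithmic density. A sparser graph is handled by moving its edges onto smaller and smaller vertex sets, whose densities grow like a tower.

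Several ingredients have known sources. The label analysis is that of Cohen's least-element lists~\cite{Cohen}. Attaching vertices to sampled centers by light edges resembles the spanner construction of Baswana and Sen~\cite{BS}. The tower of densities and the function $\beta$ come from Fredman and Tarjan~\cite{FT}. Postponing a small fraction of the edges is analogous to the treatment of corrupted edges by Chazelle~\cite{Chazelle}.

\paragraph{Remark.}
We do not obtain linear time for all inputs. This remains open for the sparsest graphs and for real inputs, and so does a deterministic algorithm with our bounds. The algorithms of~\cite{FS} on planar graphs, and of~\cite{FSE} on very dense graphs with real inputs, are still faster than ours. Our constants are large and were chosen to keep the proofs short.
\vspace{0.1in}

Section~\ref{sec:pre} collects the basic tools, and Section~\ref{sec:groups} develops the algorithms for groups. Section~\ref{sec:graph} solves the problem for integer inputs. Section~\ref{sec:ext} treats real inputs and the Lagrangian relaxation.

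\section{Preliminaries}
\label{sec:pre}

Until Section~\ref{sec:ext}, we work on a word RAM with word size $W\geq\log n$, and each $a(e)$ and $b(e)$ is an integer that fits in a word. Every number that we compute is a fraction whose numerator and denominator occupy $O(1)$ words.

\subsection{Ranges and Reductions}

For a real $\lambda$, the {\em weight} of an edge $e$ is $w_\lambda(e)=a(e)-\lambda b(e)$. Two edges {\em cross} at $\lambda$ if their benefits differ and their weights at $\lambda$ are equal. A pair of edges crosses at no more than one value.

The {\em order $\lambda^+$} sorts the edges by their weights just to the right of $\lambda$. Precisely, it is the lexicographic order of the triples $(w_\lambda(e),-b(e),\text{index of }e)$. The order $\lambda^-$ uses $b(e)$ in place of $-b(e)$. The orders $(-\infty)^+$ and $(+\infty)^-$ are defined as limits. Each order determines a unique MST.

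A {\em range} is an open interval $I=(\lambda_1,\lambda_2)$. The {\em orders of $I$} are $\lambda_1^+$, $\lambda_2^-$, and $\lambda^+$ and $\lambda^-$ for all $\lambda\in I$. We write $e\prec f$ if $e$ precedes $f$ in both $\lambda_1^+$ and $\lambda_2^-$. By linearity, $e$ then precedes $f$ in every order of $I$, and $e\prec f$ remains true when $I$ shrinks. The relation $\prec$ is transitive, and two edges are incomparable if and only if they cross at a value of $I$.

We maintain a range $I$ with $\lambda_1<\lambda^*\leq\lambda_2$, a set $E_0$ of contracted edges, and a connected multigraph $H$ obtained from $G$ by contractions and deletions. The invariant is that, in every order of $I$, the MST of $G$ is the union of $E_0$ and the MST of $H$. Initially $I=(-\infty,+\infty)$, $E_0=\emptyset$, and $H=G$. Loops are removed from $H$ as they appear.

For an edge $e$, two vertices of $H$ are {\em $e$-connected} if they are joined in $H$ by a possibly empty path all of whose edges $f$ satisfy $f\prec e$. This is an equivalence relation on the vertices.

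\begin{lemma}\label{lem:reduce}
Each of the following operations preserves the invariant.
\begin{enumerate}
\item Delete any set of edges $e$ whose two endpoints are $e$-connected.
\item Contract, and add to $E_0$, any set of edges $e$ that have an endpoint at which $e\prec f$ holds for every other incident edge $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an order of $I$. An edge of the first kind is the last edge of a cycle, so it is not in the MST of $H$. An edge of the second kind is the first edge of a cut, so it is in the MST of $H$.
\qed
\end{proof}

\subsection{The Feasibility Test \ftest}

Call $\lambda$ {\em feasible} if $\lambda\geq\lambda^*$. For a spanning tree $T$, we have $a(T)-\lambda b(T)\leq 0$ if and only if $a(T)/b(T)\leq\lambda$. Hence $\lambda$ is feasible if and only if the MST under $w_\lambda$ has weight at most zero, and every MST under $w_{\lambda^*}$ is an optimal solution.

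Given $\lambda\in I$, the procedure \ftest\ computes the MST of $H$ in the order $\lambda^+$ and adds the weight of $E_0$, using the stored sums $a(E_0)$ and $b(E_0)$. It then replaces $\lambda_2$ by $\lambda$ if $\lambda$ is feasible, and replaces $\lambda_1$ by $\lambda$ otherwise. The status of a value outside $I$ is known without a test. Karger, Klein, and Tarjan~\cite{KKT} find an MST in expected linear time, using the weights only in comparisons. This gives the following lemma.

\begin{lemma}\label{lem:test}{\em \cite{KKT}}
The expected time of \ftest\ is linear in the number of edges of $H$.
\end{lemma}

\subsection{Sorting Small Sets}

\begin{lemma}\label{lem:sort}
For any constant $p$, a set of $g=O(\log^p n)$ edges can be sorted in the order $\lambda_1^+$ or $\lambda_2^-$ in $O(g)$ time.
\end{lemma}
\begin{proof}
P\u{a}tra\c{s}cu and Thorup~\cite{PT} maintain a set of $g$ one-word integers under insertions and rank queries in $O(1+\log g/\log W)$ time per operation, which is $O(1)$ here. After multiplying by the denominator of $\lambda_1$ or $\lambda_2$, each sorting key is a string of $O(1)$ words. We replace each word by its rank among the words in the same position, and radix sort the resulting strings.
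\qed
\end{proof}

\section{The Algorithms for Groups}
\label{sec:groups}

Let $c\geq 2$ be an integer, and put $q=2^{15}c^2$ and $g=q^4$. A {\em group} with parameter $c$ is a set $X$ of exactly $g$ edges. A {\em chain} is a sequence of edges that is increasing under $\prec$. We first give an algorithm that extracts chains of length $c$ from a group. We then show how to narrow the range so that it leaves few edges behind.

\subsection{The Decomposition Algorithm}

Sort $X$ in the order $\lambda_1^+$, and cut it into $q$ consecutive {\em columns} of $g/q$ edges each. In the same way, cut it into $q$ {\em rows} using the order $\lambda_2^-$. The {\em cell} $(i,j)$ consists of the edges in column $i$ and row $j$. A sequence of cells is {\em increasing} if both indices strictly increase along it. Taking one edge from each cell of an increasing sequence gives a chain.

While there is an increasing sequence of $c$ nonempty cells, we find one, and we remove chains along it until one of its cells is empty. All choices are made by a fixed rule, so the outcome depends on $I$ only through the two sorted orders of $X$. The edges left at the end form the {\em residue} $B(X,I)$.

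\begin{lemma}\label{lem:decomp}
After sorting, the decomposition algorithm takes $O(g)$ time. The residue can be partitioned into fewer than $c$ classes such that any two edges of a class lie in the same column, lie in the same row, or cross at a value of $I$.
\end{lemma}
\begin{proof}
Each iteration empties a cell, so there are at most $q^2$ iterations. A longest increasing sequence of nonempty cells is found in $O(q^2)$ time by dynamic programming over the grid. Forming the chains costs $O(g)$ time altogether. The total is $O(q^4+g)=O(g)$.

As in Mirsky's theorem~\cite{Mirsky}, classify the remaining nonempty cells by the length of the longest increasing sequence of nonempty cells that ends there. This length is less than $c$. Take two edges of one class that are in different columns and different rows. Their cells do not form an increasing sequence in either direction. Hence the edges appear in opposite orders at $\lambda_1^+$ and $\lambda_2^-$, and they cross in $I$.
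\qed
\end{proof}

\subsection{The Pivots of a Group}

A group may have $\Theta(g^2)$ crossing values. The next lemma says that only a constant number of them matter for the size of the residue.

\begin{lemma}\label{lem:pivots}
For each group $X$, one can compute in $g^{O(1)}$ time a set of at most $127$ values, called the {\em pivots} of $X$, such that $|B(X,I)|\leq g/64$ for every range $I$ that contains no pivot.
\end{lemma}
\begin{proof}
Call a range $I$ {\em bad} if $|B(X,I)|>g/64$. Let $Z$ be the set of values at which two edges of $X$ cross.

If $Z\cap I$ is empty, then each class of Lemma~\ref{lem:decomp} lies within the column and the row of any one of its members. Thus $|B(X,I)|\leq 2cg/q\leq g/64$, and $I$ is not bad. If $Z\cap I$ is nonempty, then it is a run of consecutive values of $Z$. This run determines both sorted orders of $X$, and therefore the residue. We call the run bad if $I$ is bad.

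We claim that no $128$ bad runs are pairwise disjoint. Consider ranges $I$ and $I'$ with disjoint runs, a class $Y$ of $B(X,I)$, and a class $Y'$ of $B(X,I')$. No two edges of $X$ cross in both $I$ and $I'$. So if $e\in Y\cap Y'$, every other edge of $Y\cap Y'$ shares a column or a row with $e$ in the grid for $I$ or in the grid for $I'$. This gives $|Y\cap Y'|\leq 4g/q$, and hence
\[
|B(X,I)\cap B(X,I')|\leq 4c^2g/q=g/2^{13}.
\]
Now suppose that $128$ bad runs are pairwise disjoint. By inclusion--exclusion, the union of their residues has more than
\[
128\cdot\frac{g}{64}-\binom{128}{2}\cdot\frac{g}{2^{13}}>g
\]
edges. This is impossible, because the residues are subsets of $X$. The claim follows.

There are $O(g^4)$ runs, and we find the bad ones by applying the decomposition algorithm to each. Then we repeatedly select a bad run with the smallest right end, make that end a pivot, and discard all bad runs that contain it. The selected runs are pairwise disjoint, so there are at most $127$ pivots. Every bad range contains one of them.
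\qed
\end{proof}

\subsection{Narrowing the Range}

Computing the pivots of all groups would be too slow, so we compute them for a random sample. The analysis is a standard random sampling argument (cf.~\cite{CS}).

\begin{lemma}\label{lem:narrow}
Suppose we are given a collection of groups, possibly overlapping and with different parameters. Let $N$ be the sum of their sizes and $g_{\max}$ the largest size. Using $O(1)$ calls to \ftest\ and $O(N)+g_{\max}^{O(1)}$ additional expected time, we can narrow $I$ so that the expected sum of the sizes of the residues is at most $N/32$.
\end{lemma}
\begin{proof}
Draw $127$ groups independently, each time with probability proportional to size. Compute their pivots, and test each pivot that lies in the current range. The resulting range is the part of the original range between the largest infeasible pivot and the smallest feasible pivot of the sample.

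For the analysis, draw a $128$th group in the same way. Call one of the $128$ draws {\em exposed} if it has a pivot inside the range determined by the other $127$. If that pivot is feasible, it is strictly smaller than all feasible pivots of the other draws, and this can happen for only one draw. Likewise, only one draw can be exposed by an infeasible pivot. By symmetry, the last draw is exposed with probability at most $2/128$.

Hence the groups that have a pivot in the new range have expected total size at most $N/64$. By Lemma~\ref{lem:pivots}, the residues of the other groups have total size at most $N/64$.
\qed
\end{proof}

\section{Solving the Problem on $G$}
\label{sec:graph}

The algorithm runs in {\em stages}. Each stage reduces the expected number of edges of $H$ by a constant factor, and so makes all later tests cheaper. A stage has three phases. Phase 0 reduces the number of vertices slightly. Phase 1 moves most edges onto a vertex set that is smaller than the number of edges by a polylogarithmic factor. Phase 2 deletes most of these edges. Algorithm~\ref{algo:main} gives the pseudocode.

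\subsection{The Parameters of a Stage}

For $x\geq 4$, let
\[
c(x)=128\lceil\log x\rceil,\qquad g(x)=\bigl(2^{15}c(x)^2\bigr)^4,\qquad F(x)=g(x)^2.
\]
Thus $g(x)$ is the size of a group with parameter $c(x)$. Since $F(x)=O(\log^{16}x)$, we can fix a constant $K\geq 4$ such that
\begin{equation}\label{eq:K}
F(x)\leq x/4\quad\text{and}\quad F(F(x))\leq\log x\qquad\text{for all }x>K.
\end{equation}

Suppose $H$ has $\mu>K$ edges and $\nu$ vertices when the stage begins. These two numbers stay fixed during the stage. Let $D_0=2\mu$ and $D_j=F(D_{j-1})$ for $j\geq 1$. Let $L$ be the least $j\geq 1$ with $D_j\leq\max\{K,\mu/\nu\}$. Then $D_j>K$ for all $j<L$, and (\ref{eq:K}) gives $L=O(\log^*\mu)$. Put
\[
c_j=c(D_{j-1}),\qquad g_j=g(D_{j-1})\qquad(1\leq j\leq L),\qquad\qquad R=8L+1.
\]
We have $D_j=g_j^2$. By (\ref{eq:K}), each $g_j$ with $j\geq2$ is at most $g_{j-1}/2$. Therefore
\begin{equation}\label{eq:sum}
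\sum_{j=1}^{L}\frac{g_j}{D_j}=\sum_{j=1}^L\frac{1}{g_j}\leq\frac{2}{g_L}\leq\frac{1}{32}.
\end{equation}

\subsection{Phase 0}

Let $\Delta=\max\{K,R\}$. While $H$ has more than $\max\{1,\mu/\Delta\}$ vertices, we perform the following parametric version of a Bor\r{u}vka step.

Let $\nu'$ be the current number of vertices. Call a vertex {\em small} if its degree is at most $4\Delta$. For each small vertex, compute the lower envelope of the weight functions of its incident edges. Put the breakpoints that lie in $I$ into one list, with repetitions. Test the median of the list and remove the values that are no longer in $I$, and repeat until at most $\nu'/4$ values remain. Every small vertex with no breakpoint left in $I$ has an incident edge that precedes all its other incident edges under $\prec$. We contract these edges, as Lemma~\ref{lem:reduce} permits.

\begin{lemma}\label{lem:phase0}
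Phase 0 takes $O(\mu L)$ expected time. Afterwards, either $H$ is a single vertex, or it has at most $\min\{\mu/R,\mu/D_L\}$ vertices.
\end{lemma}
\begin{proof}
The degrees sum to at most $2\mu<2\Delta\nu'$, so at least $\nu'/2$ vertices are small. Their envelopes take $O(\mu\log\Delta)$ time to compute and have at most $2\Delta\nu'$ breakpoints. Each test removes at least half of the list, so $O(\log\Delta)$ tests suffice. At least $\nu'/4$ vertices then select an edge. The selected edges belong to an MST, so they form a forest, and there are at least $\nu'/8$ of them. Hence a step multiplies the number of vertices by at most $7/8$.

Since $\nu\leq\mu+1$, there are $O(\log\Delta)$ steps. The expected time is $O(\mu\log^2\Delta)$, which is $O(\mu L)$ because $\Delta=O(L)$.

If more than one vertex remains, their number is at most $\mu/\Delta$ and at most $\nu$. We have $\Delta\geq R$. Also, either $D_L\leq K\leq\Delta$ or $D_L\leq\mu/\nu$. Both bounds follow.
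\qed
\end{proof}

If $H$ has become a single vertex, it has no edges and the stage ends. Below we assume otherwise.

\subsection{Phase 1}

From now until the end of the stage, $H$ does not change. We only {\em mark} edges for later deletion. We maintain sets $V_1,\ldots,V_L$ of vertices of $H$. Each unmarked edge has a {\em level} $j\in[1,L]$ and two distinct {\em anchors} in $V_j$, with the following properties.
\begin{enumerate}
\item[(A)] If an unmarked edge $e=uv$ has anchors $x$ and $y$, then, with the anchors suitably named, $u$ is $e$-connected to $x$ and $v$ is $e$-connected to $y$.
\item[(B)] The two endpoints of every marked edge $e$ are $e$-connected.
\item[(C)] $|V_j|\leq\mu/D_j$ for all $j$.
\end{enumerate}
Initially, $V_L$ contains all vertices of $H$ and the other sets are empty. Every edge has level $L$, and its anchors are its endpoints. Property (C) holds by Lemma~\ref{lem:phase0}.

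Phase 1 consists of $R-1=8L$ {\em rounds}, each applied to the set of levels $J=\{2,\ldots,L\}$. Phase 2 will apply one more round with $J=\{1\}$, so we describe a round for either choice of $J$.

\paragraph{Forming the chains.}
For each $j\in J$ and each $x\in V_j$, take the unmarked edges of level $j$ that have $x$ as an anchor. Divide them arbitrarily into groups of size $g_j$, with parameter $c_j$, leaving fewer than $g_j$ edges ungrouped. Apply Lemma~\ref{lem:narrow} once to the collection of all these groups. Then run the decomposition algorithm on every group. A chain obtained from a group of $x$ is called a chain {\em at} $x$.

An edge is {\em ready} if it belongs to a chain at each of its two anchors. We remove the other edges from the chains.

\paragraph{The propagation procedure.}
For each $j\in J$, choose a new uniformly random permutation of $V_j$, and let the {\em rank} of a vertex be its position in it. The vertices of rank at most
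\[
k_j=\left\lfloor\frac{\mu}{R\,D_{j-1}}\right\rfloor
\]
are the {\em centers} of level $j$. Note that $k_1=0$. Each chain carries a {\em label} in $V_j$, and a chain at $x$ starts with label $x$.

We process the ready edges one at a time. An edge can be processed when it is the first unprocessed edge of both of its chains. Every chain is increasing in the order $\lambda_1^+$, so such an edge exists as long as some ready edge is unprocessed. We keep these edges in a queue, and the processing order does not depend on the permutations. Let $e$ be the next edge, of level $j$, and let $z$ and $z'$ be the current labels of its two chains. There are three cases.
\begin{enumerate}
\item If $z=z'$, we mark $e$.
\item If $z\neq z'$ and both are centers, we move $e$ to level $j-1$ and make $z$ and $z'$ its anchors.
\item Otherwise, the chain whose label has the larger rank adopts the other label. The level and anchors of $e$ do not change.
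\end{enumerate}
At the end of the round, the centers of each level $j\geq 2$ in $J$ are added to $V_{j-1}$.

\begin{lemma}\label{lem:correct}
Properties (A), (B), and (C) hold after each of the at most $R$ rounds of a stage.
\end{lemma}
\begin{proof}
Narrowing $I$ preserves $\prec$, and hence preserves (A) and (B). For $j\geq 2$, the set $V_{j-1}$ receives at most $k_j$ vertices per round. So it never has more than $Rk_j\leq\mu/D_{j-1}$ vertices, which is (C).

During the propagation procedure we maintain the following statement: if a chain at $x$ has label $z$, then $x$ and $z$ are $e$-connected for every unprocessed edge $e$ of the chain. This is trivial at the start.

Suppose we process $e=uv$. Let its anchors be $x$ and $y$, named as in (A), and let its chains at $x$ and $y$ have labels $z$ and $z'$. By (A) and the statement, $u$, $x$, and $z$ are $e$-connected, and so are $v$, $y$, and $z'$. In the first case, it follows that $u$ and $v$ are $e$-connected, which is (B). In the second case, it follows that (A) holds with the new anchors.

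In the third case, suppose without loss of generality that the chain at $x$ adopts $z'$. There is a walk from $x$ to $u$, across $e$ to $v$, and on to $z'$, in which every edge other than $e$ precedes $e$ under $\prec$. Each later edge $f$ of the chain satisfies $e\prec f$. By transitivity, $x$ and $z'$ are $f$-connected, so the statement is maintained.
\qed
\end{proof}

An edge whose level is in $J$ {\em stays} if the round neither marks it nor moves it. This happens if it is not ready, or if it falls in the third case. We first bound the third case.

\begin{lemma}\label{lem:labels}
The expected number of times that a chain of level $j$ changes its label in a round is at most $c_j/64$.
\end{lemma}
\begin{proof}
For the analysis, give each chain $P$ a set $S(P)\subseteq V_j$. For a chain at $x$, it is initially $\{x\}$. Whenever an edge is processed, in any of the three cases, replace the sets of its two chains by their union. The evolution of these sets does not depend on the permutation.

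The centers have the smallest ranks. So an induction over the processed edges shows the following. If $S(P)$ contains a center, then the label of $P$ is a center. Otherwise, the label of $P$ is the vertex of smallest rank in $S(P)$.

Fix a chain $P$. List the vertices of $V_j$ in the order in which they enter $S(P)$, breaking ties by a fixed rule and putting last those that never enter. At all times, $S(P)$ is a prefix of this list. If $P$ adopts the vertex of rank $r>k_j$, then this vertex comes earlier in the list than all vertices of smaller rank. This event has probability $1/r$. The rank of the label of $P$ decreases with each change, and a label that is a center never changes. Hence the expected number of changes is at most
\[
1+\sum_{r=k_j+1}^{|V_j|}\frac1r .
\]
By Lemma~\ref{lem:phase0}, $|V_j|\leq\mu/R$. Since $k_j+1>\mu/(RD_{j-1})$, we get $|V_j|/(k_j+1)<D_{j-1}$. The displayed quantity is therefore at most $2+\ln D_{j-1}\leq 2\log D_{j-1}\leq c_j/64$.
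\qed
\end{proof}

\begin{lemma}\label{lem:round}
Whatever happened before a round, the expected number of edges that stay in it is at most $\mu/8$. The round makes $O(1)$ calls to \ftest. Apart from these calls and the sorting of the groups, it takes $O(\mu)$ expected time.
\end{lemma}
\begin{proof}
An edge that is not ready is ungrouped at one of its anchors, or lies in a residue. By (C) and (\ref{eq:sum}), at most $\sum_j|V_j|\,g_j\leq\mu/32$ edges are ungrouped at some anchor. Each edge lies in at most two groups, so the groups have total size at most $2\mu$. By Lemma~\ref{lem:narrow}, the residues contain at most $\mu/16$ edges in expectation.

Each edge in the third case causes a label change. If $\mu_j$ edges have level $j$, there are at most $2\mu_j/c_j$ chains of level $j$. The permutations are chosen after the chains are fixed, so Lemma~\ref{lem:labels} bounds the expected number of label changes by $\sum_j\mu_j/32\leq\mu/32$. The three contributions add up to $\mu/8$.

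Since $H$ has at most $\mu/R$ vertices, an array indexed by levels and vertices has size $O(\mu)$. Thus the groups and the permutations are formed in $O(\mu)$ expected time. The largest group size is at most $g_1=O(\log^8\mu)$, so Lemma~\ref{lem:narrow} needs $O(\mu)$ expected time besides its tests. The decompositions take $O(\mu)$ time by Lemma~\ref{lem:decomp}. The propagation procedure spends constant time on each edge.
\qed
\end{proof}

\begin{lemma}\label{lem:phase1}
After Phase 1, the expected number of unmarked edges of level at least $2$ is at most $\mu/4$.
\end{lemma}
\begin{proof}
Let $A_t$ be the number of such edges just before round $t$, so that $A_R$ is their number after Phase 1. Let $S_t$ be the number of edges that stay in round $t$. In round $t<R$, exactly $A_t-S_t$ edges are marked or moved down, and this can happen to any one edge at most $L$ times. Hence $\sum_{t=1}^{8L}(A_t-S_t)\leq L\mu$. The sequence $A_t$ is nonincreasing, so Lemma~\ref{lem:round} gives
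\[
8L\cdot\mathbb{E}[A_R]\leq L\mu+8L\cdot\mu/8=2L\mu .
\]
This proves the lemma.
\qed
\end{proof}

\subsection{Phase 2}

We run one round with $J=\{1\}$. There are no centers at level $1$, so every edge of level $1$ is either marked or stays. We then delete all marked edges from $H$, which is allowed by (B) and Lemma~\ref{lem:reduce}. This ends the stage.

\begin{lemma}\label{lem:stage}
A stage takes $O(\mu L)$ expected time, and the expected number of edges of $H$ after it is at most $3\mu/8$.
\end{lemma}
\begin{proof}
A surviving edge either has level at least $2$ or stayed in the last round. By Lemmas~\ref{lem:phase1} and~\ref{lem:round}, the expected number of survivors is at most $\mu/4+\mu/8$.

Every group has $O(\log^8 n)$ edges, so Lemma~\ref{lem:sort} sorts all groups of a round in $O(\mu)$ time. By Lemmas~\ref{lem:test} and~\ref{lem:round}, each of the $R=O(L)$ rounds takes $O(\mu)$ expected time. Phase 0 is covered by Lemma~\ref{lem:phase0}.
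\qed
\end{proof}

We repeat stages until $H$ has at most $K$ edges. We then test every value of $I$ at which two edges of $H$ cross. After this, all orders of $I$ agree on $H$. We output the union $T$ of $E_0$ and the MST of $H$.

\begin{theorem}\label{theo:main}
For integer inputs on the word RAM, a minimum-ratio spanning tree of $G$ can be computed in $O(m\beta(m,n))$ expected time, and in particular in $O(m\log^* n)$ expected time.
\end{theorem}
\begin{proof}
By the invariant, $T$ is an MST of $G$ under $w_\lambda$ for every $\lambda\in I$. Since $\lambda_1<\lambda^*\leq\lambda_2$, continuity shows that $T$ is also an MST under $w_{\lambda^*}$. Hence $T$ is optimal.

For the running time, write $\beta=\beta(m,n)$ and consider a stage that starts with $\mu$ edges and $\nu$ vertices. We claim that
\[
L\leq 2\beta+2+\lceil\log(m/\mu)\rceil .
\]
We may assume that $L>2\beta+2$. Since $D_0\leq 2m\leq n^2$, (\ref{eq:K}) gives $D_2\leq 2\log n\leq n$. Applying (\ref{eq:K}) another $\beta$ times gives $D_{2\beta+2}\leq\log^{(\beta)}n\leq\max\{2,m/n\}$. As $D_{2\beta+2}>K$, we have $D_{2\beta+2}\leq m/n$. Up to index $L$, each further term is at most a quarter of the previous one. So within $\lceil\log(m/\mu)\rceil$ further terms, the sequence either reaches index $L$ or drops to at most $\mu/n\leq\mu/\nu$, which also forces it to reach index $L$. This proves the claim.

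Consequently, the stage takes $O(\mu L)=O(\beta\sqrt{m\mu})$ expected time. Let $\mu_t$ be the number of edges at the start of stage $t=0,1,\ldots$, or zero if that stage is not executed. Lemma~\ref{lem:stage} gives $\mathbb{E}[\mu_t]\leq(3/8)^tm$. By Jensen's inequality, $\mathbb{E}[\sqrt{m\mu_t}]\leq(3/8)^{t/2}m$. Summing over $t$ gives $O(m\beta)$.
\qed
\end{proof}

\begin{algorithm}[h]
\caption{The minimum-ratio spanning tree algorithm}
\label{algo:main}
\KwIn{A connected graph $G$ with costs $a$ and benefits $b$}
\KwOut{A spanning tree $T$ minimizing $a(T)/b(T)$}
\BlankLine
$H\leftarrow G$, $E_0\leftarrow\emptyset$, $I\leftarrow(-\infty,+\infty)$\;
\While{\em $H$ has $\mu>K$ edges}{
  Compute $L$, $R$, and the parameters $D_j$, $c_j$, $g_j$\;
  \tcc{Phase 0}
  Apply Bor\r{u}vka steps until $H$ has at most $\max\{1,\mu/\Delta\}$ vertices\;
  \If{\em $H$ has more than one vertex}{
    \tcc{Phase 1}
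    Put every edge at level $L$, with its endpoints as anchors\;
    \For{$t\leftarrow 1$ \KwTo $R-1$}{
      Form the groups of levels $2,\ldots,L$, and narrow $I$ by Lemma~\ref{lem:narrow}\;
      Decompose the groups into chains, and run the propagation procedure\;
    }
    \tcc{Phase 2}
    Run one round on level $1$\;
    Delete the marked edges from $H$\;
  }
}
Test all values of $I$ at which two edges of $H$ cross\;
Return the union of $E_0$ and the MST of $H$ in the order $\lambda_1^+$\;
\end{algorithm}

\section{Real Inputs and the Lagrangian Relaxation}
\label{sec:ext}

\subsection{Real Inputs}

Suppose the costs and benefits are real numbers, on which arithmetic operations and comparisons take constant time. Integrality was used only in Lemma~\ref{lem:sort}. We now sort each group by merge sort and leave the rest of the algorithm unchanged.

\begin{theorem}\label{theo:real}
For real inputs, a minimum-ratio spanning tree of $G$ can be computed in $O(m\log\log n)$ expected time.
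\end{theorem}
\begin{proof}
Consider a stage with $\mu$ edges. In Phase 1, every group has size at most $g_2=O(\log^8D_1)$, and $D_1=O(\log^{16}n)$. So sorting takes $O(\mu\log\log\log n)$ time in each of the $O(\log^* n)$ rounds, which is $O(\mu\log\log n)$ in total. Phase 2 has a single round, whose groups have size $g_1=O(\log^8n)$. Sorting them takes $O(\mu\log\log n)$ time. Everything else takes $O(\mu L)=O(\mu\log^* n)$ expected time, as in Lemma~\ref{lem:stage}. The expected values of $\mu$ over all stages sum to $O(m)$.
\qed
\end{proof}

\subsection{The Lagrangian Relaxation}

In the budget-constrained MST problem, each edge has a cost $a(e)$ and a length $\ell(e)$. One seeks a cheapest spanning tree with $\ell(T)\leq M$, for a given budget $M$. We assume that some spanning tree meets the budget. The Lagrangian relaxation~\cite{RG} is to maximize, over $\lambda\geq 0$, the concave function
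\[
\Phi(\lambda)=\min_T\bigl(a(T)+\lambda\,\ell(T)\bigr)-\lambda M .
\]

\begin{theorem}\label{theo:lagrange}
A maximizer of $\Phi$ and the maximum value can be computed in $O(m\beta(m,n))$ expected time for integer inputs on the word RAM, and in $O(m\log\log n)$ expected time for real inputs.
\end{theorem}
\begin{proof}
Set $b(e)=-\ell(e)$, and let $T_\lambda$ be the MST of $G$ in the order $\lambda^+$. The right derivative of $\Phi$ at $\lambda$ is $\ell(T_\lambda)-M$. Call $\lambda$ feasible if this derivative is at most zero. The derivative is nonincreasing and right-continuous, and it is at most zero for large $\lambda$. Hence there is a least feasible value $\lambda^*\geq 0$, and it maximizes $\Phi$. If $0$ is feasible, we are done.

Otherwise, we run Algorithm~\ref{algo:main} starting from $I=(0,+\infty)$, with this notion of feasibility. A test is again one MST computation on $H$, and the signs of the benefits play no role outside \ftest. So the time bounds of Theorems~\ref{theo:main} and~\ref{theo:real} apply. At termination, $T_\lambda=T_{\lambda_1}$ for all $\lambda\in I$. Since $\lambda_1$ is infeasible, so is every value of $I$, and thus $\lambda^*=\lambda_2$. One more MST computation gives $\Phi(\lambda^*)$.
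\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
S.~Baswana and S.~Sen.
A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs.
{\em Random Structures and Algorithms}, 30:532--563, 2007.

\bibitem{Chan}
T.M. Chan.
Finding the shortest bottleneck edge in a parametric minimum spanning tree.
In {\em Proc. 16th SODA}, 2005.

\bibitem{Chandrasekaran}
R.~Chandrasekaran.
Minimal ratio spanning trees.
{\em Networks}, 7:335--342, 1977.

\bibitem{Chazelle}
B.~Chazelle.
A minimum spanning tree algorithm with inverse-Ackermann type complexity.
{\em Journal of the ACM}, 47:1028--1047, 2000.

\bibitem{CL}
S.~Chi and J.~Lian.
A deterministic $O(n\log n)$ algorithm for fixed-link shortest paths in concave Monge graphs.
arXiv:2611.37194, 2026.

\bibitem{CS}
K.L. Clarkson and P.W. Shor.
Applications of random sampling in computational geometry, II.
{\em Discrete and Computational Geometry}, 4:387--421, 1989.

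\bibitem{Cohen}
E.~Cohen.
Size-estimation framework with applications to transitive closure and reachability.
{\em Journal of Computer and System Sciences}, 55:441--453, 1997.

\bibitem{Cole}
R.~Cole.
Slowing down sorting networks to obtain faster sorting algorithms.
{\em Journal of the ACM}, 34:200--208, 1987.

\bibitem{Dey}
T.K. Dey.
Improved bounds for planar $k$-sets and related problems.
{\em Discrete and Computational Geometry}, 19:373--382, 1998.

\bibitem{Eppstein}
D.~Eppstein.
A stronger lower bound on parametric minimum spanning trees.
{\em Algorithmica}, 85, 2023.

\bibitem{EH}
D.~Eppstein and D.S. Hirschberg.
Choosing subsets with maximum weighted average.
{\em Journal of Algorithms}, 24:177--193, 1997.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
{\em Compositio Mathematica}, 2:463--470, 1935.

\bibitem{FB}
D.~Fern\'andez-Baca.
Decomposable multi-parameter matroid optimization problems.
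{\em Theoretical Computer Science}, 297:183--198, 2003.

\bibitem{FS}
D.~Fern\'andez-Baca and G.~Slutzki.
Linear-time algorithms for parametric minimum spanning tree problems on planar graphs.
{\em Theoretical Computer Science}, 181:57--74, 1997.

\bibitem{FSE}
D.~Fern\'andez-Baca, G.~Slutzki, and D.~Eppstein.
Using sparsification for parametric minimum spanning tree problems.
{\em Nordic Journal of Computing}, 3:352--366, 1996.

\bibitem{Frederickson}
G.N. Frederickson.
Parametric search and locating supply centers in trees.
In {\em Proc. 2nd WADS}, pages 299--319, 1991.

\bibitem{FT}
M.L. Fredman and R.E. Tarjan.
Fibonacci heaps and their uses in improved network optimization algorithms.
{\em Journal of the ACM}, 34:596--615, 1987.

\bibitem{KKT}
D.R. Karger, P.N. Klein, and R.E. Tarjan.
A randomized linear-time algorithm to find minimum spanning trees.
{\em Journal of the ACM}, 42:321--328, 1995.

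\bibitem{Megiddo79}
N.~Megiddo.
Combinatorial optimization with rational objective functions.
{\em Mathematics of Operations Research}, 4:414--424, 1979.

\bibitem{Megiddo83}
N.~Megiddo.
Applying parallel computation algorithms in the design of serial algorithms.
{\em Journal of the ACM}, 30:852--865, 1983.

\bibitem{Mirsky}
L.~Mirsky.
A dual of Dilworth's decomposition theorem.
{\em American Mathematical Monthly}, 78:876--877, 1971.

\bibitem{PT}
M.~P\u{a}tra\c{s}cu and M.~Thorup.
Dynamic integer sets with optimal rank, select, and predecessor search.
In {\em Proc. 55th FOCS}, pages 166--175, 2014.

\bibitem{Radzik}
T.~Radzik.
Newton's method for fractional combinatorial optimization.
In {\em Proc. 33rd FOCS}, pages 659--669, 1992.

\bibitem{RG}
R.~Ravi and M.X. Goemans.
The constrained minimum spanning tree problem.
In {\em Proc. 5th SWAT}, pages 66--75, 1996.

\bibitem{WZ}
H.~Wang and J.~Zhang.
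An $O(n\log n)$-time algorithm for the $k$-center problem in trees.
In {\em Proc. 34th SoCG}, 2018.

\end{thebibliography}

\end{document}
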